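\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem \ref{thm:regular}}
\newtheorem*{thmB}{Theorem \ref{thm:cuspidal}}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\gr}{\mathfrak g_\rho}
\newcommand{\ta}{\mathsf a}
\newcommand{\tb}{\mathsf b}
\newcommand{\tc}{\mathsf c}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}

\title{The local generality of half-flat Cayley structures}
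\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that half-flat Cayley structures locally depend on ten functions of three variables. These structures fall into two branches, and we show that both contain examples outside their intersection. For the first branch we count the differential invariants of every order. The second contains a ten-parameter family built from cubic threefolds, but depends on at most finitely many functions of one variable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this article is to determine how many half-flat Cayley structures there are. A Cayley structure, as defined by Kry\'nski and Makhmali \cite{KM}, is a field of cones over Cayley's ruled cubic on a four-manifold. It is half-flat if its ruling planes are tangent to a three-parameter family of surfaces. This condition is modelled on Penrose's description of self-duality \cite{Pen}. By \cite{KM}, it has a dispersionless Lax pair, and its solutions correspond to pairs of second order ODEs whose torsion has rank one and is constant up to M\"obius transformations.

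Self-dual conformal structures depend on 6 functions of 3 variables \cite{DFK}, and their invariants are counted in \cite{KS}. For half-flat Cayley structures the generality was known only in special cases. According to \cite{KM}, the torsion-free ones depend on 6 functions of 2 variables, and two classes of ultra-half-flat ones depend on 3 and 4 functions of 3 variables. In all these cases the torsion component $a_6$ vanishes. In general, half-flatness forces
\[
a_7=c\,a_6,\qquad c=\tfrac32\ \text{ or }\ c=2 .
\]
Two questions are left open in \cite[\S2.3, \S7.2]{KM}. Does either branch contain a structure with $a_6\neq0$? What is the generality of the full system, for which involutivity could not be reached by computer?

Since then, Kry\'nski \cite{Kry} has treated path geometries with constant torsion of rank two. Frelik and Kry\'nski \cite{FK} have shown that half-flat structures modelled on a generic ruled surface are flat. To our knowledge the two questions above have remained open. We answer them here.

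In Section \ref{sec:hf} we rederive the Lax pair and the branching in a form suited to computation by hand. We call a half-flat structure \emph{regular} if $a_7=\frac32a_6$, which includes the case $a_6=0$, and \emph{cuspidal} if $a_7=2a_6\ne0$. Near each point of an open dense set, a half-flat structure is of one of these two types.

In Section \ref{sec:regular} we put the equations of the regular branch in Cauchy--Kovalevskaya form and obtain the following.

\begin{thmA}
Regular half-flat Cayley structures locally depend on 10 functions of 3 variables. For every $k\ge1$ they have exactly
\[
10\binom{k+2}{3}-4(k+1)
\]
functionally independent differential invariants of order at most $k$. The generic one has $a_6\neq0$.
\end{thmA}

Section \ref{sec:examples} contains examples. Both branches contain left-invariant structures on the Engel group with $a_6\ne0$. Moreover, the cuspidal plane sections of a cubic threefold form a four-manifold with a cuspidal structure, and this structure determines the threefold.

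In Section \ref{sec:cuspidal} we show that the cuspidal branch is nevertheless very small.

\begin{thmB}
Cuspidal half-flat Cayley structures depend on at most finitely many functions of one variable. More precisely, there is a constant $C$ such that, for every $k\geq1$, their $k$-jets are contained, up to diffeomorphisms, in a polynomial family with at most $Ck$ parameters.
\end{thmB}

Together these theorems show that \emph{half-flat Cayley structures depend on 10 functions of 3 variables}, with no assumption on the torsion. We do not decide whether the cuspidal branch really involves a function of one variable or only constants; see Remark \ref{rmk:open}.

The method of counting invariants follows \cite{KS}. The use of a weighted homogeneous model in Section \ref{sec:cuspidal} goes back to Chern and Moser \cite{CM} and to Morimoto \cite{Mor}.

\subsection*{Conventions}
Structures are real and smooth, and all statements are local. Repeated indices are summed. A class of structures \emph{depends on $r$ functions of $q$ variables} if its $k$-jets at a point, modulo diffeomorphisms, have dimension $rk^q/q!+O(k^{q-1})$. The number of differential invariants of order at most $k$ is the codimension of a generic orbit in the space of $k$-jets.

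\section{Half-flat Cayley structures}\label{sec:hf}

\subsection{Adapted frames}
A Cayley structure on a four-manifold $M$ is the conformal class of a cubic form
\[
\rho=(\omega^2)^3-\omega^1\omega^2\omega^3+\omega^0(\omega^3)^2,
\]
where $(\omega^i)$ is a coframe. The coframe used in \cite{KM} is $(\omega^0,\omega^1,3\omega^2,3\omega^3)$. The dual frame $(e_0,\dots,e_3)$ is called \emph{adapted}. It is unique up to a group $G_\rho$, whose Lie algebra $\gr$ is spanned by the identity $I$, by $H=\operatorname{diag}(1,2,3,4)$, and by
\[
Y_1\colon(e_0,e_1,e_2,e_3)\mapsto(0,e_0,3e_1,e_2),\qquad
Y_2\colon(e_0,e_1,e_2,e_3)\mapsto(0,0,e_0,e_1).
\]
The first prolongation of $\gr$ vanishes; this is the uniqueness of the connection in \cite[\S2.1]{KM}.

The cone $\rho=0$ is ruled by the planes $\Pi_s=\langle K,R\rangle=\ker\{\beta,\gamma\}$, where
\begin{equation}\label{eq:KR}
\begin{aligned}
K&=e_0+se_1,& R&=e_1+se_2+s^2e_3,\\
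\beta&=\omega^3-s\omega^2,\qquad& \gamma&=\omega^2-s\omega^1+s^2\omega^0 .
\end{aligned}
\end{equation}
The plane $\Pi_0$ is the singular line of the cubic. As in \cite[\S2.3]{KM}, the structure is \emph{half-flat} if $M\times\{s\neq0\}$ carries an integrable distribution of rank two that projects onto $\Pi_s$.

Write $[e_i,e_j]=c^k_{ij}e_k$ and
\[
\kappa_0=c^3_{01},\qquad\kappa_1=c^2_{01},\qquad\kappa_2=c^3_{02}.
\]
In the notation of \cite{KM} one has $a_8=-3\kappa_0$, $a_7=-3\kappa_1$ and $a_6=-\kappa_2$. When $\kappa_0=0$, a change of adapted frame multiplies $\kappa_1$ and $\kappa_2$ by a common factor, which can be chosen arbitrarily.

\subsection{The Lax pair and the two branches}
A lift of $\Pi_s$ is spanned by $L_0=K+m\partial_s$ and $L_1=R+n\partial_s$. We have
\[
[L_0,L_1]=[K,R]+m(e_2+2se_3)-ne_1+(L_0n-L_1m)\partial_s .
\]
Applying $\beta$ and $\gamma$, we see that this bracket projects into $\Pi_s$ if and only if
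\begin{equation}\label{eq:mn}
sm=-\beta([K,R]),\qquad sn=-\gamma([K,R])-m .
\end{equation}
With this choice, $[L_0,L_1]=AL_0+BL_1+F\partial_s$, where
\begin{equation}\label{eq:F}
A=\omega^0([K,R]),\qquad sB=\omega^2([K,R])+m,\qquad F=L_0n-L_1m-Am-Bn .
\end{equation}
These are Laurent polynomials in $s$. The degrees of $m,n,A,B$ are at most $3,4,3,2$. The branching in the next statement is due to \cite{KM}.

\begin{proposition}\label{prop:branch}
A Cayley structure is half-flat if and only if $F=0$. In that case
\[
\kappa_0=0,\qquad(\kappa_2-2\kappa_1)(2\kappa_2-3\kappa_1)=0 .
\]
For any frame with $\kappa_0=0$ and $\kappa_2=2\kappa_1$, the functions $m,n,B,F$ are polynomial in $s$, and $\deg F\le5$.
\end{proposition}

\begin{proof}
The first assertion follows from the formula for $[L_0,L_1]$. Since $[K,R]=[e_0,e_1]+s[e_0,e_2]+O(s^2)$, the most singular terms of $m,n,B$ are $-\kappa_0/s$, $\kappa_0/s^2$ and $-\kappa_0/s^2$. Hence $F=2\kappa_0^2s^{-4}+O(s^{-3})$. If $\kappa_0=0$, then
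\begin{equation}\label{eq:poles}
m=\kappa_1-\kappa_2+O(s),\qquad n=\frac{\kappa_2-2\kappa_1}{s}+O(1),\qquad B=\frac{2\kappa_1-\kappa_2}{s}+O(1),
\end{equation}
and so $F=(\kappa_2-2\kappa_1)(2\kappa_2-3\kappa_1)s^{-2}+O(s^{-1})$. If also $\kappa_2=2\kappa_1$, there are no poles.

Finally, the top coefficients satisfy $A_3=-n_4=c^0_{13}$ and $B_2=2m_3=2c^2_{13}$. The coefficient of $s^6$ in $F$ is therefore $m_3n_4-A_3m_3-B_2n_4=0$.
\end{proof}

\begin{definition}
A half-flat Cayley structure is \emph{regular} if $\kappa_2=2\kappa_1$, and \emph{cuspidal} if $2\kappa_2=3\kappa_1\neq0$.
\end{definition}

Thus a half-flat structure is cuspidal on the open set where $n$ has a pole, and regular on the interior of the complement.

\section{The regular branch}\label{sec:regular}

In this section we solve a Cauchy problem for regular frames and then divide by the gauge freedom.

\subsection{A Cauchy problem}
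By Proposition \ref{prop:branch}, the adapted frames of regular structures are the solutions of
\begin{equation}\label{eq:regsys}
\kappa_0=0,\qquad\kappa_2-2\kappa_1=0,\qquad F_0=\dots=F_5=0 .
\end{equation}
Here $F_j$ is the coefficient of $s^j$ in $F$, computed with $m,n,B$ replaced by their polynomial parts. This is a quasilinear system of two first order and six second order equations for sixteen functions. Let $\cE_k$ be the set of $k$-jets at $0\in\RR^4$ of its solutions.

\begin{lemma}\label{lem:CK}
For $k\ge1$, the set $\cE_k$ is a manifold of dimension
\[
16\binom{k+4}4-2\binom{k+3}4-6\binom{k+2}4,
\]
and each of its points is the jet of an analytic solution. The set $\cE_1$ is defined by the first two equations of \eqref{eq:regsys}, and $\cE_k\to\cE_1$ is a surjective submersion.
\end{lemma}

\begin{proof}
Linear maps act simply transitively on frames at the origin. We may therefore fix the $e_i(0)$ and take linear coordinates $y^0,\dots,y^3$ with $dy^0=\omega^0+\omega^3$ at the origin. Write $e_i=e_i(0)+h^j_ie_j(0)$. We call the eight functions
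\[
h^0_1,\ h^1_1,\ h^2_1,\ h^3_1,\ h^0_2,\ h^1_2,\ h^3_2,\ h^0_3
\]
\emph{principal}, and compute the symbol of \eqref{eq:regsys} with respect to them at the covector $dy^0$. In this computation the other $h^j_i$ are zero, and $h_i=h^j_ie_j$.

Since $dy^0(K)=1$ and $dy^0(R)=s^2$, the symbol of $[K,R]$ is
\[
W=(1-s^3)h_1+sh_2+s^2h_3 .
\]
The first two equations have symbols $h^3_1$ and $h^3_2-2h^2_1$. Suppose both vanish. By \eqref{eq:mn}, the symbols of $m$ and $n$ are then
\[
\dot m=-(1+s^3)h^2_1,\qquad \dot n=2s^2h^2_1+\omega^1(W)-s\,\omega^0(W).
\]
The symbol of $F$ is
\[
\dot n-s^2\dot m=h^1_1+(h^1_2-h^0_1)s+(3h^2_1-h^0_2)s^2-(h^1_1+h^0_3)s^3+h^0_1s^4+h^2_1s^5 .
\]
This vanishes only if all principal components vanish. So the $8\times8$ symbol matrix is invertible.

Now differentiate the first two equations with respect to $y^0$. Together with $F_j=0$, they can be solved near the origin for the second $y^0$-derivatives of the principal functions. The resulting system is equivalent to \eqref{eq:regsys}, provided that the first two equations hold on $y^0=0$. This proviso determines the first $y^0$-derivatives of $h^3_1$ and $h^3_2$ on $y^0=0$.

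The free data are thus:
\begin{itemize}
\item the eight non-principal functions;
\item the values of the eight principal functions on $y^0=0$;
\item the first $y^0$-derivatives of the remaining six principal functions on $y^0=0$.
\end{itemize}
The $k$-jet of a solution determines, and is determined by, the jets of these data of orders $k$, $k$ and $k-1$. By the Cauchy--Kovalevskaya theorem, all analytic data occur. Restoring the freedom in $e_i(0)$, we get
\[
\dim\cE_k=8\binom{k+4}4+8\binom{k+3}3+6\binom{k+2}3,
\]
which is the stated number. The last assertions follow from this parametrization.
\end{proof}

\subsection{Counting invariants}

\begin{theorem}\label{thm:regular}
Regular half-flat Cayley structures locally depend on 10 functions of 3 variables. For every $k\ge1$ they have exactly $10\binom{k+2}{3}-4(k+1)$ functionally independent differential invariants of order at most $k$. The generic one has $a_6\neq0$.
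\end{theorem}

\begin{proof}
The last assertion follows from the description of $\cE_1$. The manifold $\cE_k$ is acted on by the $(k+1)$-jets of diffeomorphisms fixing the origin and by the $k$-jets of $G_\rho$-valued functions. These form a group of dimension
\[
4\binom{k+5}4-4+4\binom{k+4}4 .
\]
Subtracting this from $\dim\cE_k$ gives $10\binom{k+2}3-4(k+1)$. It remains to show that the generic stabilizer is discrete.

The prolongations of $\gr$ vanish, so an infinitesimal stabilizer is determined by its linear part $Y\in\gr$. This linear part annihilates the torsion $\tau$ at the origin. Here $\tau$ is the class of $(c^k_{ij})$ modulo the tensors $S(x)y-S(y)x$ with $S\in\operatorname{Hom}(\RR^4,\gr)$.

Give $c^k_{ij}$ the degree $i+j-k+1$. Since $\kappa_0=0$, we have $\tau=\tau_0+\tau_1+\cdots$, where $\tau_0$ consists of $\kappa_1$ and $\kappa_2=2\kappa_1$. Up to sign, $H$ acts as the degree, while $Y_1$ and $Y_2$ raise the degree by one and by two. The components
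\[
c^3_{12},\qquad c^1_{01}-2c^2_{02}+c^3_{03},\qquad c^1_{02}-3c^2_{03}
\]
do not depend on $S$, and have degrees $1,1,2$. Up to sign, the first equals $\kappa_2$ on $Y_1\tau_0$, and the third equals $\kappa_2+3\kappa_1$ on $Y_2\tau_0$.

So on an open dense subset of $\cE_1$ we have $\tau_0\ne0$ and $Y_2\tau_0\neq0$, and $\tau_1$, $Y_1\tau_0$ are linearly independent. Consider $Y\tau=0$ at such a point. In degree $0$ it shows that the coefficient of $I$ in $Y$ vanishes. In degree $1$ it shows the same for $H$ and $Y_1$, and in degree $2$ for $Y_2$. Hence $Y=0$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The Engel group}\label{sec:engel}
Take constants $\kappa_1,\kappa_2\neq0$, and a left-invariant frame on the Engel group whose only nonzero brackets are
\[
[e_0,e_1]=\kappa_1e_2,\qquad[e_0,e_2]=\kappa_2e_3 .
\]
Then $A=0$, and \eqref{eq:poles} holds without error terms. Therefore
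\[
F=(\kappa_2-2\kappa_1)(2\kappa_2-3\kappa_1)s^{-2}.
\]
The choice $(\kappa_1,\kappa_2)=(1,2)$ gives a regular structure with $a_6\ne0$. The choice $(2,3)$ gives a cuspidal one.

\subsection{Cubic threefolds}
Let $T\subset\PP^4$ be a smooth real cubic threefold. At a point $t\in T$, write $T$ as a graph $q_2+q_3+\cdots$ over its tangent space, where $q_i$ is a form of degree $i$. Let $M_T$ be the four-manifold of pairs $(t,[v])$ such that $q_2$ is non-degenerate, $q_2(v,v)=0$ and $q_3(v,v,v)\neq0$. It is non-empty for a non-empty open set of cubics. The plane through $t$ tangent to the cone $q_2=0$ along $v$ cuts $T$ in a cubic curve with a cusp at $t$. So $M_T$ is a space of cuspidal curves in $T$.

\begin{theorem}
The manifold $M_T$ carries a cuspidal half-flat Cayley structure, whose null surfaces consist of the curves through a fixed point of $T$. Two such structures are locally equivalent only if the threefolds are projectively equivalent over $\CC$. In particular, the cuspidal branch contains a ten-parameter family of inequivalent structures.
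\end{theorem}

\begin{proof}
Let $f$ be the symmetric trilinear form defining $T$. On $M_T$ choose a moving frame $A_0,\dots,A_4$ of $\RR^5$ whose first one, two, three and four vectors span, respectively, the point $t$, the line in the direction $v$, the plane above, and the tangent hyperplane. Put $dA_i=\theta^j_iA_j$ and $f_{ijk}=f(A_i,A_j,A_k)$. Then
\[
f_{000}=f_{001}=f_{002}=f_{003}=f_{011}=f_{012}=0,\qquad f_{004}f_{013}f_{022}f_{111}\ne0 .
\]
Moreover $\theta^4_0=0$, and $\theta^1_0,\theta^2_0,\theta^3_0,\theta^2_1$ is a coframe on $M_T$.

The plane section is $3f_{022}x_0x_2^2+f(x_1A_1+x_2A_2)=0$. After a triangular change of $A_0,A_1,A_2$ it becomes $x_1^3=x_0x_2^2$, which is parametrized by
\[
\Gamma(s)=A_0+s^2A_1+s^3A_2 .
\]
Differentiating $f_{001}=f_{002}=f_{011}=f_{012}=0$ gives
\begin{equation}\label{eq:cubic}
\begin{aligned}
f_{004}\theta^4_1&=-2f_{013}\theta^3_0,\\
f_{004}\theta^4_2&\equiv-2f_{022}\theta^2_0&&\bmod\theta^3_0,\\
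2f_{013}\theta^3_1&\equiv-f_{111}\theta^1_0&&\bmod\theta^2_0,\theta^3_0,\\
f_{013}\theta^3_2&\equiv-f_{022}\theta^2_1&&\bmod\theta^1_0,\theta^2_0,\theta^3_0 .
\end{aligned}
\end{equation}
Put $\mu=-2f_{013}/f_{004}$. By \eqref{eq:cubic}, the forms
\[
\omega^0=\theta^3_2,\qquad\omega^1=-\theta^3_1,\qquad\omega^2=-\theta^4_2/\mu,\qquad\omega^3=\theta^3_0
\]
are a coframe. With $\beta,\gamma$ as in \eqref{eq:KR},
\[
d\Gamma\equiv(\beta+s\gamma)A_3+\mu s^2\beta A_4\quad\bmod A_0,A_1,A_2 .
\]
For $s\neq0$ the plane is transverse to $T$ at $\Gamma(s)$. Hence the kernel of the differential of $[\Gamma]\colon M_T\times\RR\to T$ projects isomorphically onto $\Pi_s$, and the structure is half-flat.

The field $L_1$ annihilates $[\Gamma]$. If $n$ were bounded near $s=0$ at some point, we would get $\theta^1_0(e_1)=0$ there, contradicting \eqref{eq:cubic}. So the structure is cuspidal.

A local equivalence $M_T\to M_{T'}$ preserves the canonical connections, and is therefore analytic. It lifts to the spaces of ruling planes, preserving $s=0$ and the Lax distribution. The maps $[\Gamma]$ are submersions near $s=0$. So the equivalence descends to a local analytic diffeomorphism $T\to T'$ that takes the cuspidal curves to cuspidal curves.

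Such a curve has the form $t+s^2v+s^3w+\cdots$, where
\[
q_2(v,v)=q_2(v,w)=0,\qquad q_2(w,w)+q_3(v,v,v)=0 .
\]
It follows that the diffeomorphism preserves $q_2$, and $q_3$ modulo $q_2$, up to a common factor. That is, it preserves Fubini's quadratic and cubic forms up to a common factor. By Fubini's theorem \cite{JM}, a local biholomorphism with this property between non-degenerate hypersurfaces of $\CC\PP^{r+1}$, $r\ge3$, is induced by a projective transformation. Finally, smooth cubic threefolds have $34-24=10$ moduli.
\end{proof}

\section{The cuspidal branch}\label{sec:cuspidal}

\begin{theorem}\label{thm:cuspidal}
There is a constant $C$ such that, for every $k\geq1$, the $k$-jets of cuspidal half-flat Cayley structures are contained, up to diffeomorphisms, in a polynomial family with at most $Ck$ parameters.
\end{theorem}

We first reduce the theorem to a linear problem on the Engel group. We then solve that problem using the central series of the Engel algebra.

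\subsection{The osculating model}
Give the coordinates $p,t^1,t^2,t^3$ the weights $1,2,3,4$, and give $s$ the weight $1$. Put
\[
N(\psi^1,\psi^2,\psi^3)=(0,2\psi^1,3\psi^2),\qquad g=\exp(pN).
\]
From now on $e_i$ denotes the cuspidal frame of Section \ref{sec:engel}, written as
\[
e_0=\partial_p,\qquad e_i=g^j_i\partial_{t^j}\quad(i=1,2,3),\qquad [e_0,e_1]=2e_2,\qquad[e_0,e_2]=3e_3 .
\]
A perturbation $(\dot e_i)$ has \emph{weight $w$} if each $\dot e_i$ is a homogeneous polynomial vector field of weight $w-i-1$. Let $\cS_w$ be the space of perturbations of weight $w$ that solve the linearization of $\kappa_0=F=0$ at the model. Let $\cG_w\subset\cS_w$ consist of those of the form $[v,e_i]+h^j_ie_j$, where $v$ is a vector field and $h$ takes values in $\gr$.

\begin{proposition}\label{prop:bounded}
The dimensions of the spaces $\cS_w/\cG_w$ are bounded.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:cuspidal}, assuming Proposition \ref{prop:bounded}]
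Take an adapted frame $\tilde e_i$ of a cuspidal structure, with $(\kappa_1,\kappa_2)=(2,3)$. Use the exponential coordinates $y\mapsto\exp(y^i\tilde e_i)(0)$, and give $y^i$ the weight $i+1$. Let $\Omega^k(\epsilon)$ be the pullback of $\tilde\omega^k$ by $y\mapsto\epsilon y$. Then
\[
\partial_\epsilon\Omega^k=dy^k-c^k_{ij}(\epsilon y)\,y^i\,\Omega^j,\qquad\Omega^k(0)=0 .
\]
Since $\kappa_0=0$, we have $c^k_{ij}=0$ whenever $k>i+j+1$. By induction on the degree, the Taylor series of $\tilde\omega^k$ has no terms of weight less than $k+1$, and its part of weight $k+1$ depends only on $\kappa_1,\kappa_2$. After a homogeneous polynomial change of coordinates, we therefore have
\[
\tilde e=e+e^{(1)}+e^{(2)}+\cdots,
\]
where $e^{(w)}$ has weight $w$.

The series $e+\sum\epsilon^we^{(w)}$ is obtained from $\tilde e$ by a dilation and a constant element of $G_\rho$, so it also solves $\kappa_0=F=0$. The coefficient of $\epsilon^w$ in these equations reads
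\[
\mathcal Le^{(w)}=Q_w(e^{(1)},\dots,e^{(w-1)}),
\]
where $\mathcal L$ is the linearization and $Q_w$ is a fixed polynomial.

For each $w\ge1$, fix a complement of $\cG_w$ in the space of perturbations of weight $w$. Exponentiating a pair $(v,h)$ of weight $w$ changes $e^{(w)}$ by the corresponding element of $\cG_w$ and leaves the lower terms unchanged. So we can move $e^{(1)},e^{(2)},\dots$ successively into these complements. Then $e^{(w)}$ is a polynomial function of the lower terms and of $\dim\cS_w/\cG_w$ parameters. The $k$-jet of $\tilde e$ involves only $w\le4k+3$, and the theorem follows.
\end{proof}

\subsection{The linearized equations}\label{sec:lin}
From here on we work over $\CC$. It is convenient to replace $L_1$ by $X=-sL_1$. For the model,
\[
L_0=e_0+se_1-\partial_s,\qquad X=\partial_s-se_1-s^2e_2-s^3e_3,\qquad[L_0,X]=0 .
\]
The three components of
\[
z=t+g\cdot\left(\tfrac12s^2,\tfrac13s^3,\tfrac14s^4\right)
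\]
are first integrals of $L_0$ and $X$. In the polynomial coordinates $(z,s,p)$ one has $X=\partial_s$ and $L_0=\partial_p-\partial_s$.

Put $D=L_0+N$, so that $L_0(g\psi)=gD\psi$ and $X(g\psi)=gX\psi$. We write vector-valued functions as
\[
\psi=[\ta,\tb,\tc]:=(\ta,\ \tb+s\ta,\ \tc+s\tb+s^2\ta).
\]
The \emph{degree} of $\psi$ is the triple of degrees of $\ta,\tb,\tc$ in $s$. A subscript $n$ denotes the coefficient of $s^n$. Direct calculation gives
\begin{equation}\label{eq:DX}
\begin{aligned}
D[\ta,\tb,\tc]&=[L_0\ta,\ L_0\tb+\ta,\ L_0\tc+2\tb],\\
X[\ta,\tb,\tc]&=[X\ta,\ X\tb+\ta,\ X\tc+s\ta+\tb].
\end{aligned}
\end{equation}
For a vector field $v=v^ie_i+\eta\,\partial_s$ it gives
\begin{equation}\label{eq:vz}
vz=g\,[v^1+s\eta,\ \gamma(v),\ \beta(v)].
\end{equation}

Let $U$ be the enveloping algebra of the Engel algebra $\langle e_0,\dots,e_3\rangle$, graded by $\deg e_i=i+1$. If $V$ is a left $U$-module, then $D$ and $X$ are commuting operators on formal series in $s$ with coefficients in $V^3$.

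\begin{definition}
The \emph{tail} of a series $[\ta,\tb,\tc]$ is obtained by deleting its terms of degree at most $(3,2,1)$. A series $\psi=[\ta,\tb,\tc]$ with coefficients in $V$ is \emph{admissible} if it equals its tail and
\begin{equation}\label{eq:adm}
\deg D\psi\le(4,3,2),\qquad\deg X\psi\le(6,5,4),\qquad e_0\tc_2=3\tc_3 .
\end{equation}
It is \emph{trivial} if it is the tail of a power series $\Psi$ with $D\Psi=X\Psi=0$.
\end{definition}

Polynomials of degree at most $(3,2,1)$ satisfy \eqref{eq:adm}. So a power series satisfies \eqref{eq:adm} if and only if its tail does.

Let $\Psi=\sum_{n\in\mathbb Z}\Psi_ns^n$ be a two-sided series. The equations $D\Psi=X\Psi=0$ read
\begin{align}
(e_0+N)\Psi_n&=(n+1)\Psi_{n+1}-e_1\Psi_{n-1},\label{eq:recD}\\
(n+1)\Psi_{n+1}&=e_1\Psi_{n-1}+e_2\Psi_{n-2}+e_3\Psi_{n-3}.\label{eq:recX}
\end{align}
Here $\tc_n=\Psi^3_n-\Psi^2_{n-1}$. By \eqref{eq:recD} with $n=2$, the condition $e_0\tc_2=3\tc_3$ becomes
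\begin{equation}\label{eq:constraint}
e_1\Psi^3_1+e_0\Psi^2_1=0 .
\end{equation}
The power series solutions of \eqref{eq:recD} and \eqref{eq:recX} are
\begin{equation}\label{eq:trivial}
\Psi=\exp\left(\tfrac12s^2e_1+\tfrac13s^3e_2+\tfrac14s^4e_3\right)\Psi_0,\qquad(e_0+N)\Psi_0=0 .
\end{equation}
They have $\Psi_1=0$, so their tails are admissible.

Now take $V=\CC[p,t]$. The polynomial solutions \eqref{eq:trivial} are then the functions $g^{-1}\xi(z)$, where $\xi$ is a triple of polynomials. We say that $\psi$ has weight $w$ if each $\psi^i$ is homogeneous of weight $w+i+1$.

\begin{lemma}\label{lem:embed}
The dimension of $\cS_w/\cG_w$ is at most that of the space of admissible series of weight $w$ with coefficients in $\CC[p,t]$, modulo the trivial ones.
\end{lemma}

\begin{proof}
An element of $\cS_w$ induces perturbations
\[
\dot L_0=\dot K+\dot m\,\partial_s,\qquad\dot X=-s\dot R-s\dot n\,\partial_s .
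\]
Since $\dot\kappa_0=0$, the functions $\dot m$ and $s\dot n$ are polynomials in $s$, of degrees at most $3$ and $5$. Since $\dot F=0$ and $[L_0,X]=0$, the field $[\dot L_0,X]+[L_0,\dot X]$ is a combination of $L_0$ and $X$. Applying it to $z$ gives $L_0(\dot Xz)=X(\dot L_0z)$.

By the Poincar\'e lemma in the variables $s,p$, there is a polynomial $\psi=[\ta,\tb,\tc]$ of weight $w$ with
\[
L_0(g\psi)=\dot L_0z,\qquad X(g\psi)=\dot Xz .
\]
It is unique up to adding $g^{-1}\xi(z)$. By \eqref{eq:vz}, $\psi$ satisfies the degree bounds in \eqref{eq:adm}, and $X\psi$ vanishes at $s=0$. The latter means
\begin{equation}\label{eq:cusp}
\ta_1=\tb_1+\ta_0=\tc_1+\tb_0=0 .
\end{equation}

Write $D\psi=[\bar\ta,\bar\tb,\bar\tc]$. Applying \eqref{eq:vz} to $\dot L_0$, with $\dot K=\dot e_0+s\dot e_1$, gives $\bar\ta_0+\bar\tb_1+\bar\tc_2=0$. By \eqref{eq:DX}, this sum equals
\[
e_0(\ta_0+\tb_1+\tc_2)+e_1(\tb_0+\tc_1)-3\tc_3 .
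\]
So \eqref{eq:cusp} gives $e_0\tc_2=3\tc_3$, and the tail of $\psi$ is admissible.

It remains to show that the perturbation lies in $\cG_w$ if this tail is trivial. In that case we may assume $\deg\psi\le(3,2,1)$. By \eqref{eq:vz} and \eqref{eq:cusp}, we then have $g\psi=(v+\eta\,\partial_s)z$, where $v=v^ie_i$ does not depend on $s$ and $\eta=\eta_1s+\eta_2s^2$. Hence, modulo $L_0$ and $X$,
\[
\dot L_0\equiv[L_0,v+\eta\,\partial_s],\qquad\dot X\equiv[X,v+\eta\,\partial_s].
\]
Define an endomorphism $h$ by $he_i=\dot e_i-[e_i,v]$. Modulo $\Pi_s$ we get $hK\equiv-\eta\,\partial_sK$ and $hR\equiv-\eta\,\partial_sR$. So the linear vector field $h$ is tangent to the cone $\rho=0$, that is, $h$ takes values in $\gr$.
\end{proof}

\subsection{A vanishing lemma}
For $j=1,2,3$, we say that a $U$-module $V$ has \emph{type $j$} if $e_j$ is invertible on $V$ and $e_i=0$ on $V$ for all $i>j$.

\begin{lemma}\label{lem:twosided}
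Let $V$ have type $j$. If a two-sided series $\Psi$ satisfies \eqref{eq:recD}, \eqref{eq:recX} and \eqref{eq:constraint}, then $\Psi_n=0$ for all $n<0$.
\end{lemma}

\begin{proof}
Let $\cR=\CC[e_1,\dots,e_j,e_j^{-1}]$, and let $\cW\subset V$ be the $\cR$-span of the components of the $\Psi_n$ with $n<0$. By \eqref{eq:recX}, $\cW$ is generated by the components of $\Psi_{-1},\dots,\Psi_{-j}$ (when $j=1$, note that $e_1\Psi_{-2}=0$), and it contains those of $\Psi_1$. By \eqref{eq:recD}, it is stable under $e_0$. Combining the two recursions gives
\begin{equation}\label{eq:Psi1}
\Psi_1=e_1\Psi_{-1}+e_2\Psi_{-2}+e_3\Psi_{-3},\qquad(e_0+N)\Psi_1=e_2\Psi_{-1}+e_3\Psi_{-2}.
\end{equation}

Suppose first that $j=1$. Then $(e_0+N)\Psi_1=0$, and \eqref{eq:constraint} reads $e_1\Psi^3_1=2\Psi^1_1$. Applying $e_0$ gives $e_1\Psi^2_1=0$. Hence $\Psi^2_1$, $\Psi^1_1$ and $\Psi^3_1$ vanish in turn. Therefore $\Psi_{-1}=0$ and $\cW=0$.

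Now let $j=2$ or $3$, and suppose $\cW\ne0$. Choose a point $\zeta$ in the support of the finitely generated $\cR$-module $\cW$; then $\zeta_j\ne0$. Put $\zeta_3=0$ if $j=2$. Extend scalars along the homomorphism $\cR\to\CC[p]$ given by
\[
e_1\mapsto\zeta_1+2\zeta_2p+3\zeta_3p^2,\qquad e_2\mapsto\zeta_2+3\zeta_3p,\qquad e_3\mapsto\zeta_3 .
\]
This homomorphism intertwines $[e_0,\cdot\,]$ with $d/dp$. So we obtain a finitely generated $\CC[p]$-module with a connection, which we denote by a prime. Its fibre at $p=0$ is nonzero. Such a module is torsion-free, so its extension $\widehat\cW$ to the field $\CC((1/p))$ is nonzero.

In $\widehat\cW$, each of the three components $f$ of $g\Psi$ satisfies the scalar system
\begin{equation}\label{eq:scalar}
f_{-i}'=(1-i)f_{1-i}-e_1f_{-i-1}\quad(1\le i\le j),\qquad \sum_{l=1}^je_lf_{-l-1}=0 .
\end{equation}
Let $\mathcal D$ be the differential module of rank $j$ defined by \eqref{eq:scalar}. Then $\widehat\cW$ is a quotient of $\mathcal D^3$.

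Put $y_i=p^{1-i}f_{-i}$. The leading term of $e_l$ is $\binom jl\zeta_jp^{j-l}$, so \eqref{eq:scalar} becomes
\[
y'=-j\zeta_jp^j\bigl(P+O(1/p)\bigr)y,
\]
where $P$ is the companion matrix of the polynomial $(\sigma+1)^j-1$. The eigenvalues of $P$ are distinct. A system whose leading matrix at an irregular singular point has distinct eigenvalues can be diagonalized by a formal power series transformation \cite[\S11]{Was}. Hence $\mathcal D$ is a direct sum of pairwise non-isomorphic modules $\mathcal D_\sigma$ of rank one, indexed by these eigenvalues. In $\mathcal D_\sigma$ we have $y_1\neq0$ and $y_i=(\sigma^{i-1}+O(1/p))y_1$. Moreover, every nonzero $u\in\mathcal D_\sigma$ satisfies
\begin{equation}\label{eq:logder}
u'/u=-j\zeta_j\sigma p^j+O(p^{j-1}).
\end{equation}

It follows that $\widehat\cW$ maps onto some $\mathcal D_\sigma$. In this quotient $g\Psi_n=\xi f_n$ for $n<0$ and $n=1$, where $\xi\in\CC^3$ is a nonzero constant vector and $f_n$ now denotes the image in $\mathcal D_\sigma$. Since $|\sigma+1|=1$, we have $\sigma\ne-3$ and $\sigma\ne-\frac32$.

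By \eqref{eq:Psi1}, $f_1'$ equals $\zeta_2f_{-1}$ if $j=2$, and $\zeta_3p\,(3+\sigma+O(1/p))f_{-1}$ if $j=3$. So $f_1\neq0$. Dividing \eqref{eq:constraint} by $f_1$ gives
\[
e_1\,(\xi^3-3p\xi^2+3p^2\xi^1)+(\xi^2-2p\xi^1)\,f_1'/f_1-2\xi^1=0 .
\]
By \eqref{eq:logder}, the coefficient of $p^{j+1}$ is $j\zeta_j(3+2\sigma)\xi^1$, so $\xi^1=0$. The coefficient of $p^j$ is then $-j\zeta_j(3+\sigma)\xi^2$, so $\xi^2=0$. Finally $e_1\xi^3=0$. Thus $\xi=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:trivial}
If $V$ has type $j$, then every admissible series $\psi$ with coefficients in $V$ is trivial.
\end{lemma}

\begin{proof}
Let $E=X$ if $j=2,3$, and $E=D$ if $j=1$. The term of $E$ of highest degree in $s$ is $\pm s^je_j$. So $E$ is invertible on $V((1/s))^3$, the space of series with finitely many positive powers of $s$.

Both $D\psi$ and $X\psi$ are polynomials in $s$. Let $\chi\in V((1/s))^3$ solve $E\chi=E\psi$. Since $D$ and $X$ commute and $E$ is injective on $V((1/s))^3$, we have both $D\chi=D\psi$ and $X\chi=X\psi$. Thus $\Psi=\psi-\chi$ is a two-sided solution of \eqref{eq:recD} and \eqref{eq:recX}.

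If $j=1$ or $3$, then \eqref{eq:DX} and \eqref{eq:adm} give $\deg\chi\le(3,2,1)$. So $\Psi$ has tail $\psi$ and satisfies \eqref{eq:constraint}. By Lemma \ref{lem:twosided} it is a power series, and $\psi$ is trivial.

If $j=2$, we only get $\deg\chi\le(4,3,3)$. Write the tail of $\chi$ as $[\ta_4s^4,\tb_3s^3,\tc_2s^2+\tc_3s^3]$. The degree bounds for $D\chi$ and $X\chi$ give
\begin{equation}\label{eq:delta}
e_1\tc_3=0,\qquad\ta_4=e_2\tc_3,\qquad e_1\tb_3=-\ta_4,\qquad e_1\tc_2=-e_0\tc_3-2\tb_3 .
\end{equation}
Let $V'\subset V$ consist of the elements killed by a power of $e_1$. It is a submodule, because
\begin{equation}\label{eq:comm}
[e_0,e_1^r]=2r\,e_2e_1^{r-1}.
\end{equation}
By \eqref{eq:delta}, the tail of $\chi$ has coefficients in $V'$. So $\Psi$ satisfies \eqref{eq:constraint} in $V/V'$, and Lemma \ref{lem:twosided} shows that the module $\cW$ from its proof lies in $V'$. Being finitely generated over $\cR$, the module $\cW$ is killed by some $e_1^r$. It is stable under $e_0$, so \eqref{eq:comm} lets us lower $r$ to zero. Hence $\cW=0$ and $\Psi$ is a power series.

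The tail of $\Psi$ is now trivial, so the tail of $\chi$ is admissible. In particular $e_0\tc_2=3\tc_3$. Suppose $e_1^r\tc_2=0$ with $r\ge1$. Applying $e_0$, and using \eqref{eq:comm} and $e_1\tc_3=0$, we get $e_1^{r-1}\tc_2=0$. Hence $\tc_2=0$. Then $\tc_3=0$, and $\ta_4=\tb_3=0$ by \eqref{eq:delta}. So $\psi$ is the tail of $\Psi$.
\end{proof}

\subsection{The dimension bound}

\begin{proof}[Proof of Proposition \ref{prop:bounded}]
Let $\cN$ be the $U$-module generated by the coefficients of an admissible series, subject to the relations \eqref{eq:adm}. It is graded by $\deg\ta_n=n-2$, $\deg\tb_n=n-3$ and $\deg\tc_n=n-4$. The bound on $D\psi$ shows that it is generated by $\ta_4,\ta_5,\tb_3,\tb_4,\tc_2,\tc_3$.

Let $\cN_0$ be the module generated by the three components of $\Psi_0$, subject to $(e_0+N)\Psi_0=0$. It is free of rank three over $\CC[e_1,e_2,e_3]$. Taking the tail of \eqref{eq:trivial} defines a graded homomorphism $\cN\to\cN_0$.

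Put $U_j=U/(e_i: i>j)$, so that $U_3=U$ and $U_0=\CC[e_0]$. Let
\[
\cM_j=\ker\bigl(U_j\otimes_U\cN\to U_j\otimes_U\cN_0\bigr),\qquad 0\le j\le3 .
\]
These graded modules are finitely generated, because $U$ is Noetherian.

Evaluation at the origin identifies $\CC[p,t]$ with the graded dual of $U$. Hence the admissible series of weight $w$ with coefficients in $\CC[p,t]$, modulo the trivial ones, form the dual of the degree $w$ part of $\cM_3$. By Lemma \ref{lem:embed}, it suffices to show that $\cM_3$ has bounded Hilbert function. We prove this for $\cM_j$ by induction on $j$. It holds for $\cM_0$, which is finitely generated over $\CC[e_0]$.

Let $j\geq1$. The element $e_j$ is central in $U_j$ and injective on $U_j\otimes\cN_0$. Therefore $\cM_j/e_j\cM_j$ embeds in $\cM_{j-1}$.

The localization $V=(U_j\otimes\cN)[e_j^{-1}]$ has type $j$. By Lemma \ref{lem:trivial}, the tautological admissible series with coefficients in $V$ is trivial. This means that $U_j\otimes\cN\to V$ factors through $U_j\otimes\cN_0$. So $\cM_j$ maps to zero in $V$, and being finitely generated it is killed by some power $e_j^r$.

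Thus $\cM_j$ has a filtration of length $r$ whose factors are shifted quotients of $\cM_j/e_j\cM_j$. This bounds its Hilbert function, and completes the proof of Theorem \ref{thm:cuspidal}.
\end{proof}

\begin{remark}\label{rmk:open}
For every polynomial $h(p)$, the series
\[
\left[0,\ -\tfrac16h''s^3,\ hs^2+\tfrac13h's^3\right]
\]
is admissible. It is non-trivial when $\deg h>4$, because the coefficient $\tc_2=\frac12e_1\Psi^3_0$ of a trivial series has degree at most four in $p$. So $\cM_3$ is infinite-dimensional, and the argument above cannot show that cuspidal structures depend only on constants. We do not know whether some family of cuspidal structures involves an arbitrary function of one variable.
\end{remark}

\end{document}
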